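\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\MAS}{\mathrm{MAS}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1}\par\smallskip\noindent}

\title{Bailouts that Guarantee Solvency in\\ Diversified Financial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When defaults can be self-fulfilling, a bailout that rescues every firm in the best equilibrium may rescue none in the worst. What is the cheapest bailout that succeeds in every equilibrium? The problem is NP-hard, but we show that an index policy is asymptotically optimal in every diversified network of debt or equity holdings with independent endowments. Each firm is ranked using only its own endowment and its position in the network. The indices can be computed in polynomial time in all dense networks, including stochastic block models. In reversible and stable networks, dense or not, the policy is an explicit schedule of capital floors and its cost is given by a linear program. These two conditions are sharp: an arbitrarily small violation of either makes the cost NP-hard to approximate.
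\end{abstract}

\section{Introduction}

A failing firm imposes losses on its creditors and shareholders, and those losses can come back to justify the failure. Financial networks with failure costs therefore have many equilibria, and a regulator who injects capital does not get to choose among them. How should capital be allocated if the rescue must succeed whichever equilibrium prevails?

\citet{JP} pose this problem. They show that it amounts to choosing an order in which to rescue firms, and that it is strongly NP-hard. They also treat special structures such as stars, and give an algorithm that spends at most half of the total shortfall. \citet{DVV} ask whether diversification makes a simple index rule optimal. They obtain one for the \emph{best} equilibrium of a dense stochastic block model (SBM) under a stability condition. They remark that the analysis carries over to the worst equilibrium. There, however, the order of rescue matters and the optimal policy takes a different form (Example~\ref{ex:one}).

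We answer the question for the worst equilibrium. Let $n$ be the number of firms and $h$ the average Herfindahl index of their exposures, so that $h=O(1/d)$ when exposures are spread evenly over $d$ counterparties. The benchmark is a regulator who sees every endowment and can search over all $n!$ orders.

Our main result is that in \emph{every} network an index policy comes within $O(nh^{1/4}\sqrt{\log(1/h)})$ of this benchmark when $h$ is small. The excess cost per firm thus vanishes with diversification. The network may be directed, sparse and unstable, and the regulator may aim to save any prescribed number of firms. In dense networks the indices can be computed in polynomial time to any fixed accuracy, which covers SBMs with any block structure.

We then ask when the indices are easy to compute without density. Two conditions suffice for the goal of saving all firms. The first is reversibility: exposures are symmetric after a rescaling, as in undirected, core-periphery and gravity networks. The second is the stability condition of \citet{DVV}. Under them, a priority rule based on Katz--Bonacich centrality is within $O(n\sqrt h)$ of the benchmark. If either is violated by an arbitrarily small amount, approximating the optimal cost is NP-hard, even as $h\to0$. A simple rule therefore always exists, but finding it can be hard.

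Rescuing firms in sequence is the divide-and-conquer scheme of \citet{Segal} and \citet{Winter}. \citet{BW} derive the optimal order from a tournament among the agents, and \citet{Chan} shows that in weighted potential games agents should be ranked by their weights. In the debt model our priorities are those of \citet{Chan}. In these schemes every agent is held to indifference at its turn. Our regulator cannot charge a firm that has capital to spare, so the cost is not linear in the support that firms receive and the best order depends on the endowments.

With debt contracts the problem is also known as least-cost influence, or targeting with partial incentives \citep{CGRV,GRZ}. \citet{CDF} write it as a problem over permutations, observe that total support in an undirected graph does not depend on the order, and list approximation algorithms as an open direction. \citet{CMCF} optimize over interventions that use only the statistics of a configuration model. We know of no earlier result that compares a simple policy with the fully informed optimum in the worst equilibrium of a general diversified network.

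The argument for the main result has three steps.
\begin{enumerate}
\item A small random sample of firms serves as a clock. Any order is summarized by the order of the sample, together with a choice by each firm of a sampled counterparty to follow.
\item Linear orders have small VC dimension, so there are effectively only $e^{o(n)}$ clocks. By concentration, one clock is good for almost all endowments.
\item Given the clock, the firms interact only through a convex function of averages. Jensen's inequality then shows that a firm's choice need not depend on the endowments of others.
\end{enumerate}
Guessing the order of a sample goes back to \citet{AFK} for dense graphs, and \citet{FLP} trade sample size against density. That a small sum of squared weights suffices for mean-field behavior is known for spin systems \citep{BM}. Our analysis of reversible networks is in the spirit of the conservation-law approach to priority rules \citep{BN}.

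Section~\ref{sec:model} sets up the model and Section~\ref{sec:general} states the result for general networks. Section~\ref{sec:rev} constructs the priority rule, and Section~\ref{sec:hard} shows that its hypotheses are sharp.

\section{The Model}\label{sec:model}

\head{Equity and debt networks}
Firm $i$ has an endowment $e_i$ and receives an injection $\iota_i\ge0$. In the \emph{equity model} of \citet{EGJ}, firm $i$ holds a share $C_{ij}$ of firm $j$, and each column of $C$ sums to at most $c<1$. With failure cost $\beta$ and solvency threshold $v^*$, values satisfy
\[
V=e+\iota+CV-\beta(\one-\kappa),\qquad \kappa_i=\one\{V_i\ge v^*\}.
\]
Write $G=(I-C)^{-1}=I+M$ and set
\[
\xi_i=\beta+v^*\Bigl(1-\sum\nolimits_jC_{ij}\Bigr)-e_i,\qquad \theta=G\xi,\qquad W_{ij}=\beta M_{ij}\ \ (i\ne j),\qquad W_{ii}=0.
\]
Then $V-v^*\one=G\iota+\beta G\kappa-\theta$.

The \emph{debt model} is that of \citet{JP} when an insolvent firm pays nothing. Firm $j$ owes $W_{ij}$ to firm $i$, with $W_{ii}=0$, and $\theta_i=\xi_i$ is the total liability of firm $i$ less $e_i$. Here we put $C=M=0$, $G=I$ and $c=0$.

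In both models the surplus of firm $i$ is
\[
(G\iota)_i+(W\kappa)_i-\theta_i,
\]
plus a nonnegative term if $i$ is itself solvent. An equilibrium is a vector $\kappa\in\{0,1\}^n$ that marks exactly the firms with nonnegative surplus. We call $\theta_i$ the \emph{shortfall} of firm $i$. The matrix $W$ transmits solvency, and $M$ passes injected cash on to shareholders.

\head{Bailouts as orders}
For an order $\sigma$ of the firms, let $R_i(\sigma)=\sum_{j\text{ precedes }i}W_{ij}$ be the support that $i$ receives from earlier firms. For $1\le k\le n$ define
\[
\cost_k(\sigma)=\min\Bigl\{\sum\nolimits_i\iota_i:\ \iota\ge0,\ (G\iota)_i+R_i(\sigma)\ge\theta_i\text{ for the first $k$ firms $i$}\Bigr\}
\]
and $\OPT_k=\min_\sigma\cost_k(\sigma)$. Given the order, this is a linear program. In the debt model it pays each of the first $k$ firms $(\theta_i-R_i(\sigma))^+$. Part (i) of the next lemma is essentially due to \citet{JP}.

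\begin{lemma}\label{lem:order}
\emph{(i)} $\OPT_k$ is the least total injection after which at least $k$ firms are solvent in every equilibrium.

\emph{(ii)} Any minimizer in the definition of $\cost_k(\sigma)$ has $\iota_i\le\theta_i^+$ for all $i$.

\emph{(iii)} For every $\iota\ge0$,
\[
\cost_k(\sigma)\le\sum_i\iota_i+\sum_{\text{first $k$ firms }i}\bigl(\theta_i-(G\iota)_i-R_i(\sigma)\bigr)^+.
\]
In particular, $\cost_k(\sigma)$ is $1$-Lipschitz in $\theta-R(\sigma)$ for the $\ell_1$ norm.
\end{lemma}

\head{Diversification and index policies}
Fix $c$ and a constant $L\ge1$. Throughout, \emph{the row and column sums of $W$ and $M$ are at most $L$, and the $\xi_i$ are independent with $|\xi_i|\le L$.} The distributions may differ across firms and may be degenerate. Observed common shocks can be accommodated by conditioning on them. We have $|\theta_i|\le K:=L+L^2$. Implied constants depend only on $L$ unless we say otherwise. Algorithms have access to the means and distribution functions of the $\xi_i$.

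Diversification is measured by
\[
h_i=\sum_j\bigl(W_{ij}^2+M_{ij}^2\bigr),\qquad h=\max\Bigl\{\frac1n,\ \frac1n\sum_ih_i\Bigr\}.
\]
In the equity model $\|G\|_2\le1+L$, so $\sum_{ij} M_{ij}^2\le(1+L)^2\sum_{ij} C_{ij}^2$. Thus, for fixed $\beta$, $h$ is small whenever the average Herfindahl index of ownership is small and $n$ is large. By Cauchy--Schwarz, for independent $Z_j$ with $|Z_j|\le1$,
\begin{equation}\label{eq:fluct}
\E\|Q(Z-\E Z)\|_1\le n\sqrt h\qquad\text{for }Q=W,\ M,\ M^\top.
\end{equation}

An \emph{index policy} consists of functions $\varphi_1,\dots,\varphi_n$, chosen from the network and the distributions before endowments are realized. The regulator sorts the firms by $\varphi_i(e_i)$, breaking ties by label, and pays $\cost_k(\sigma)$ for the resulting order $\sigma$. This always guarantees $k$ solvent firms. The policy's \emph{regret} is $\E[\cost_k(\sigma)-\OPT_k]$. We allow $\varphi_i$ to use an independent lottery, since some fixed outcome of the lotteries does at least as well.

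By \eqref{eq:fluct} and Lemma~\ref{lem:order}(iii), replacing $\theta=\xi+M\xi$ with $\xi+M\E\xi$ changes the costs of all orders by at most a random amount with mean $O(n\sqrt h)$. This is within the error of each result below. In Sections~\ref{sec:general} and~\ref{sec:rev} and their proofs we therefore make this replacement, so that \emph{the $\theta_i$ are independent and $\theta_i$ is a constant minus $e_i$.}

\section{Index Policies in General Networks}\label{sec:general}

\begin{thrm}\label{thm:general}
For every network, every $k$ and every $\varepsilon$ with $h^{1/4}\le\varepsilon\le\frac12$, there is an index policy with regret
\[
O\bigl(n\varepsilon\sqrt{\log(1/\varepsilon)}\bigr).
\]
A randomized algorithm finds a policy with this expected regret in expected time
\[
\mathrm{poly}(n)\cdot\exp\bigl(O(nh\varepsilon^{-2}\log(nh/\varepsilon))\bigr).
\]
\end{thrm}

The proof is in the appendix. Taking $\varepsilon=h^{1/4}$ shows that regret per firm vanishes along any sequence of networks with $h\to0$, however slowly. As $k$ is arbitrary, the theorem also covers the problem of saving as many firms as possible with a given budget, up to a vanishing addition to the budget per firm.

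Call a network \emph{dense} if the entries of $C$ (with $\beta$ fixed), or of $W$ in the debt model, are $O(1/n)$. Since $M_{ij}\le\max_{i'j'} C_{i'j'}/(1-c)$, dense networks have bounded row and column sums and $nh=O(1)$.

\begin{corollary}
For every fixed $\gamma>0$, a policy with regret at most $\gamma n$ can be found in randomized polynomial time in all sufficiently large dense networks.
\end{corollary}

The SBM of \citet{DVV} is dense with high probability. The corollary applies to it with no assumption of stability, of interior cutoffs, or on the shape of the distributions.

Some diversification is needed. Suppose the network consists of disjoint triangles, in each of which firm 1 owes a dollar to 2, 2 owes a dollar to 3, and 3 owes a dollar to 1. Let each $\theta_i$ be $0$ or $1$ with equal probability, and let $k=n$. When exactly one shortfall in a triangle is $0$, the rescue is free, but only if it proceeds around the cycle from that firm. To achieve this in all three cases, an index policy would have to rank the firms with shortfall $1$ cyclically. Its regret is therefore at least $n/24$.

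\section{Reversible Networks}\label{sec:rev}

We now take $k=n$ and give an explicit policy that can be computed quickly in sparse networks too.

\head{Reversibility and stability}
The network is \emph{reversible} if there are weights $d_i>0$ with
\[
d_iW_{ij}=d_jW_{ji}\qquad\text{for all }i,j.
\]
In the equity model it suffices that $C$ have this property. Examples are undirected graphs in which each firm divides its liabilities or shares evenly among its neighbors, gravity networks $W_{ij}=u_iv_j$, and block networks with two mutually linked blocks.

The network is \emph{stable} if each $\xi_i$ has a density bounded by some $f_i$ and the spillover matrix $B=[f_iW_{ij}]$ has spectral radius $b<1$. For uniformly distributed endowments this is the firm-level form of the stability assumption of \citet{DVV}.

We compare $\OPT_n$ with the relaxation in which each pair of firms may split the privilege of going second:
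\[
\LP=\min\Bigl\{\sum\nolimits_i\iota_i:\ \iota,x\ge0,\ \ x_{ij}+x_{ji}=1,\ \ (G\iota)_i+\sum\nolimits_jW_{ij}x_{ij}\ge\theta_i\ \text{ for all }i\Bigr\}.
\]
Clearly $\LP\le\OPT_n$. The proofs of Lemma~\ref{lem:order}(ii) and (iii) apply to $\LP$ unchanged.

\head{The priority rule}
The rule has two vectors of parameters. The number $\lambda_i\in[0,1]$ is the net cost of a dollar injected into firm $i$, and $\zeta_i\in[0,K]$ is the injection that $i$ is expected to receive. Let $a=M\zeta$ be the cash that is expected to pass through. Fix a tie-breaking constant $0<\rho<(1-c)/n$, draw independent uniform variables $U_i\in[0,1]$, and give firm $i$ the \emph{deadline}
\[
T_i=\frac{\lambda_i+\rho U_i}{d_i}.
\]
Imagine a clock $\tau$ running over the real line. A firm is bailed out at its deadline unless the recovery of others has rescued it already. Let $p(\tau)\in[0,1]^n$ solve
\begin{equation}\label{eq:path}
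p_i(\tau)=1-\Prob(T_i>\tau)\,\Prob\bigl(\theta_i>a_i+\min\{\tau,0\}+A_i(\tau)\bigr),\qquad A(\tau)=Wp(\tau).
\end{equation}
The term $\min\{\tau,0\}$ serves only to put in order the firms that recover before any deadline. The index of firm $i$ and its planned injection are
\[
t_i=\min\bigl\{T_i,\ \inf\{\tau:\theta_i\le a_i+\min\{\tau,0\}+A_i(\tau)\}\bigr\},\qquad
y_i=\bigl(\theta_i-a_i-A_i(T_i)\bigr)^+.
\]
Note that $y_i=(\widehat e_i-e_i)^+$ for a \emph{capital floor} $\widehat e_i$ that depends on no realized endowment.

\begin{lemma}\label{lem:path}
In a reversible, stable network, \eqref{eq:path} has a unique solution. It is nondecreasing in $\tau$ and Lipschitz in $(\tau,\lambda,\zeta)$. The indices $t_i$ are independent with continuous distribution functions $p_i$. Moreover $t_i=T_i$ whenever $y_i>0$, and
\begin{equation}\label{eq:slack}
\theta_i-a_i-A_i(t_i)=y_i-t_i^-,\qquad\text{where }t^-=\max\{-t,0\}.
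\end{equation}
\end{lemma}

Put $z_i=\E y_i$, $\mu_i=d_it_i^+$ and $\nu_i=\E\mu_i$. Call $(\lambda,\zeta)$ \emph{consistent} if
\[
\zeta=z\qquad\text{and}\qquad\lambda=\one-M^\top\nu.
\]

\begin{thrm}\label{thm:rev}
Suppose the network is reversible and stable.
\begin{enumerate}
\item[\emph{(i)}] Consistent parameters exist. For any such parameters the index policy has regret $O(n\sqrt h)$. This bound is met by raising each firm to its floor and then covering the remaining deficits, whose expected total is $O(n\sqrt h)$.
\item[\emph{(ii)}] $0\le\E[\OPT_n-\LP]=O(n\sqrt h)$.
\item[\emph{(iii)}] Parameters with regret $O(n\sqrt h)$ can be computed, and the policy carried out, in time polynomial in $n$, $1/\rho$, $1/(1-b)$, $\max_i f_i$ and $\max_{i,j}d_i/d_j$.
\end{enumerate}
\end{thrm}

Deadlines come in decreasing order of $d_i/\lambda_i$, up to tie-breaking. The ratio $d_i/d_j=W_{ji}/W_{ij}$ compares what $i$ does for $j$ with what $j$ does for $i$. The quantity $1-\lambda_i=\sum_j\nu_jM_{ji}$ is a weighted Katz--Bonacich centrality. It is the part of a dollar given to $i$ that the regulator recovers through smaller injections into the direct and indirect shareholders of $i$. In the debt model $\lambda=\one$, and the deadlines depend on the network alone.

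The heart of the proof is the following bound, valid for any parameters. We give it here because it shows why both hypotheses are needed. Reversibility makes one order best for every pair of firms at once. Stability prevents jumps in $p$, in which firms would receive more support than they can use.

\begin{lemma}\label{lem:gap}
Let $\sigma$ be the order of the indices $t_i$, let $r=\lambda+M^\top\nu-\one$, and put
\[
\Gamma=\sum_i\bigl[(z_i-\zeta_i)^+-\lambda_i(z_i-\zeta_i)+Kr_i^+-\zeta_ir_i\bigr].
\]
Then $\E\,\cost_n(\sigma)\le\E\,\LP+\Gamma+O(n\sqrt h)$.
\end{lemma}

\begin{proof}
Almost surely there are no ties, so $R_i(\sigma)=\sum_jW_{ij}\one\{t_j<t_i\}$. By independence and $W_{ii}=0$,
\begin{equation}\label{eq:mean}
\E[R_i(\sigma)\mid\theta_i,U_i]=A_i(t_i),\qquad \E|R_i(\sigma)-A_i(t_i)|\le\sqrt{h_i}.
\end{equation}

\emph{Upper bound.} Inject $\iota=y+(\zeta-z)^+$. Then $G\iota\ge y+a+M(y-z)$. By \eqref{eq:slack}, the remaining deficit of firm $i$ is at most $|R_i(\sigma)-A_i(t_i)|+|(M(y-z))_i|$. By \eqref{eq:fluct} and \eqref{eq:mean}, these have expected total $O(n\sqrt h)$. Lemma~\ref{lem:order}(iii) gives
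\begin{equation}\label{eq:ub}
\E\,\cost_n(\sigma)\le\sum_i\bigl[\zeta_i+(z_i-\zeta_i)^+\bigr]+O(n\sqrt h).
\end{equation}

\emph{Lower bound.} For any $x\ge0$ with $x_{ij}+x_{ji}=1$, reversibility gives
\begin{equation}\label{eq:pair}
\sum_{i,j}\mu_iW_{ij}x_{ij}=\sum_{i<j}d_iW_{ij}\bigl(x_{ij}t_i^++x_{ji}t_j^+\bigr)\le\sum_{i<j}d_iW_{ij}\max\{t_i^+,t_j^+\}=\mu\cdot R(\sigma).
\end{equation}
Take an optimal solution $(\iota,x)$ of $\LP$, so that $\iota_j\le K$. Multiplying its constraints by $\mu_i\ge0$ and using \eqref{eq:pair},
\[
\mu\cdot(\theta-R(\sigma))\le(G^\top\mu)\cdot\iota\le\LP+K\sum_j\bigl((G^\top\mu)_j-1\bigr)^+.
\]
We have $\mu_it_i^-=0$, and $\mu_i\ge\lambda_i$ when $y_i>0$. So by \eqref{eq:mean} and \eqref{eq:slack}, the left side has expectation at least $\nu\cdot a+\lambda\cdot z$. On the right, $\mu_j\le\lambda_j+\rho$ gives
\[
(G^\top\mu)_j-1\le r_j+\rho+|(M^\top(\mu-\nu))_j|.
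\]
Finally, $\nu\cdot a=\zeta\cdot M^\top\nu=\zeta\cdot(r+\one-\lambda)$. Using \eqref{eq:fluct} and $n\rho\le1$, we obtain
\[
\E\,\LP\ge\sum_i\bigl[\zeta_i+\zeta_ir_i+\lambda_i(z_i-\zeta_i)-Kr_i^+\bigr]-O(n\sqrt h).
\]
Subtract this from \eqref{eq:ub}.
\end{proof}

\begin{example}\label{ex:one}
Take the debt model with $W_{ij}=w/n$ for $i\ne j$, where $0<w<1$, and shortfalls uniform on $[0,1]$. (This is the limit of a one-block equity model as $c\to0$ with $\beta c=w$.) For large $n$, the cheapest way to make all firms solvent in the best equilibrium is to pay $(\theta_i-w)^+$. This raises an interval of firms to a common level, as in \citet{DVV}, and costs $(1-w)^2/2$ per firm. Afterwards every shortfall is still positive, so it remains an equilibrium for \emph{all} firms to fail.

The priority rule instead assigns deadlines at random and sets floors that fall as the deadlines get later. Every order has $\sum_iR_i\approx nw/2$, so the cost per firm is at least $(1-w)/2$, and sorting by $\theta_i$ attains this. By Theorem~\ref{thm:rev}, so does the priority rule. The guarantee raises the cost by the factor $1/(1-w)$.
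\end{example}

\begin{example}
In a stable debt network with a core and a periphery, let each core firm owe $w_{21}/n$ to each peripheral firm and be owed $w_{12}/n$ in return. Then $d_{\rm core}/d_{\rm periphery}=w_{21}/w_{12}$. The block that is the net debtor has the earlier deadlines, whatever the endowments. In a gravity network $W_{ij}=u_iv_j$ we have $d_i=v_i/u_i$, so firms are taken roughly in decreasing order of the ratio of interbank liabilities to interbank assets.
\end{example}

\head{Connection to the SBM}
A draw from an SBM is not exactly reversible even when its link probabilities are. This makes no difference.

\begin{prop}\label{prop:sbm}
Let $C$ and $C'$ be equity networks with the same $\beta$, $v^*$ and endowments. For every order, their costs differ by $O(n\log n\,\|C-C'\|_2)$, where the constant also depends on $\beta$ and $v^*$.
\end{prop}

By Lemma 1 of \citet{DVV}, a draw is within $O(n^{-1/4})$ of the corresponding block-regular network in spectral norm, with high probability. If the latter is reversible and stable, its priority rule has regret $o(n)$ on the draw. The regulator then needs to know only the blocks, not the individual links.

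\section{The Limits of Tractability}\label{sec:hard}

Theorem~\ref{thm:rev} approximates $\E\,\OPT_n$ within $o(n)$ in polynomial time whenever $h\to0$. Neither of its hypotheses can be weakened.

\begin{thrm}\label{thm:hard}
Fix $\eta,\alpha\in(0,1)$. There is $\gamma>0$ for which it is NP-hard to approximate $\E\,\OPT_n$ within $\gamma n$ in each of the following classes:
\begin{enumerate}
\item[\emph{(i)}] networks with $b\le\eta$ in which each holding is at most $1+\eta$ times the reverse holding;
\item[\emph{(ii)}] networks with symmetric holdings and $b\le1+\eta$.
\end{enumerate}
This holds in both the debt and the equity model, with $h=O(n^{-\alpha})$ and endowments uniform on intervals of length one.
\end{thrm}

Here holdings are the entries of $W$ in the debt model and of $C$ in the equity model. The cost of a policy can be estimated by simulation. So unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time method has regret $o(n)$ in either class, although by Theorem~\ref{thm:general} an index policy with such regret exists.

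Part (i) adapts the familiar link between optimal orders and acyclic subgraphs. Part (ii) shows that $b=1$ is a computational threshold. Just above it, a group of firms recovers all at once after a small push. The group then behaves like one large firm, and the benefit of diversification is lost.

The instances are built from cubic graphs with $n'$ vertices and have $nh=O(n')$. Improving the running time in Theorem~\ref{thm:general} to $\mathrm{poly}(n)\,e^{o(nh)}$ for every fixed $\varepsilon$ would therefore give a subexponential approximation scheme for vertex cover in cubic graphs.

\section{Conclusion}

Guaranteeing solvency requires the regulator to choose an order of rescue. In a diversified network that order can be produced by ranking each firm on its own endowment and position. The ranking can be found efficiently if the network is dense, or if it is reversible and stable, and in general it cannot. Our guarantees are additive, so they are informative when the bailout is of order $n$. We do not know the best rate in Theorem~\ref{thm:general}, or whether the explicit rule extends to $k<n$ or to debt with partial recovery.

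\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
(i) Suppose $\iota$ satisfies the constraints for $\sigma$, and some equilibrium has an insolvent firm among the first $k$. The earliest such firm $i$ has surplus at least $(G\iota)_i+R_i(\sigma)-\theta_i\ge0$, a contradiction. Conversely, start from $\kappa=0$ and repeatedly mark as solvent an unmarked firm with $(G\iota)_i+(W\kappa)_i\ge\theta_i$. Surpluses only rise, so the process stops at an equilibrium. If that equilibrium has $k$ solvent firms, the order of marking satisfies the constraints.

(ii) Suppose $\iota_j>0$ and the constraint of $j$ is slack or absent. Subtract from $\iota$ a small multiple of the $j$th column of $I-C$. The result is nonnegative, has a smaller sum, and changes $G\iota$ only in coordinate $j$. This contradicts optimality. So $\iota_j>0$ implies $\iota_j\le(G\iota)_j=\theta_j-R_j(\sigma)\le\theta_j$.

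(iii) Add each firm's deficit to its injection, and use $G\ge I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Enlarge $K$ to a multiple of $\varepsilon$ and round each $\theta_i$ up to a multiple of $\varepsilon$. This changes all costs by at most $n\varepsilon$. Let $\mathcal G$ be the set of multiples of $\varepsilon$ in $[0,K]$. Put $\delta=h/\varepsilon^2\le\varepsilon^2$ and $m=\lceil\varepsilon^{-2}\rceil$. Note that $\delta n\ge4$.

\medskip\noindent\textbf{The sample.}
Place each firm in a set $S$ independently with probability $\delta$, and let $w_i=\delta^{-1}\sum_{j\in S}W_{ij}$. For each firm $i$, draw \emph{landmarks} $r_{i1},\dots,r_{im}$ independently from $S$, choosing $j$ with probability proportional to $W_{ij}$. Let $r_{i0}=0$ be a dummy landmark that precedes every firm. If $w_i=0$, let all the landmarks of $i$ be the dummy.

A \emph{scenario} $\omega=(\tau,S',x)$ consists of a bijection $\tau\colon S\to\{1,\dots,|S|\}$, a subset $S'\subseteq S$, and a vector $x\in\mathcal G^S$. Set $\tau(0)=0$. A scenario makes the following promises of cash and support, for $0\le l\le m$:
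\[
a_i=\frac1\delta\sum_{j\in S}M_{ij}x_j,\qquad
A_{il}=\frac{w_i}{m}\,\#\{q\ge1:\ r_{iq}\in S',\ \tau(r_{iq})\le\tau(r_{il})\}.
\]

A \emph{decision} for firm $i$ is a pair $(l_i,\iota_i)$ with $l_i\in\{0,\dots,m,\infty\}$ and $\iota_i\in\mathcal G$. The firm's \emph{date} is $s_i=\tau(r_{il_i})$, or $s_i=\infty$ if $l_i=\infty$. The decisions determine
\[
X_{il}=\sum_jW_{ij}\one\{s_j<\tau(r_{il})\},\qquad Y=M\iota,\qquad Z=\#\{i:l_i<\infty\}.
\]
Define the own cost of firm $i$, and a penalty for broken promises, by
\begin{align*}
g_i&=\iota_i+\one\{l_i<\infty\}\,(\theta_i-\iota_i-a_i-A_{il_i})^+,\\
\Phi_\omega(X,Y,Z)&=\sum_i\max_l(A_{il}-X_{il})^++\sum_i(a_i-Y_i)^++K(k-Z)^+.
\end{align*}
The function $\Phi_\omega$ is convex. Let $\Pi_\omega(\theta)$ be the minimum of $\sum_ig_i+\Phi_\omega$ over all decisions.

If $\sigma$ sorts the firms by date, then $R_i(\sigma)\ge X_{il_i}$ whenever $l_i<\infty$. At most $(k-Z)^+$ of the first $k$ firms have $l_i=\infty$, and each of these has deficit at most $K$. So Lemma~\ref{lem:order}(iii) gives
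\begin{equation}\label{eq:implement}
\cost_k(\sigma)\le\sum_ig_i+\sum_{i:\,l_i<\infty}(A_{il_i}-X_{il_i})^++\sum_i(a_i-Y_i)^++K(k-Z)^+.
\end{equation}
In particular, $\Pi_\omega(\theta)\ge\OPT_k$ for every $\omega$.

\medskip\noindent\textbf{Step 1:} \emph{For each fixed $\theta$, the expectation over the sample of $\min_\omega\Pi_\omega(\theta)-\OPT_k$ is $O(n\varepsilon)$.}

Fix an optimal order $\sigma$ and an optimal injection. Round the injection up to a vector $\iota\in\mathcal G^n$, as Lemma~\ref{lem:order}(ii) permits. Let $\pi(j)$ be the position of $j$ in $\sigma$, with $\pi(0)=0$. Choose the scenario in which $\tau$ is induced by $\sigma$, the set $S'$ consists of the sampled firms among the first $k$, and $x$ is the restriction of $\iota$. For $0\le s\le n$ put
\[
N_i(s)=\sum_jW_{ij}\one\{\pi(j)\le\min(s,k)\},\qquad
\widehat N_i(s)=\frac{w_i}m\,\#\{q\ge1:\ 1\le\pi(r_{iq})\le\min(s,k)\},
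\]
and let $D_i=\max_s|\widehat N_i(s)-N_i(s)|$. Then $A_{il}=\widehat N_i(\pi(r_{il}))$.

Each of the first $k$ firms chooses the latest of its landmarks that strictly precedes it. Every other firm chooses $l_i=\infty$. All firms receive the injections $\iota$. Then $Z=k$, and for each of the first $k$ firms,
\[
A_{il_i}=\widehat N_i(\pi(i)-1)\ge R_i(\sigma)-D_i.
\]
If $\pi(j)\le\min(\pi(r_{il}),k)$, the landmark chosen by $j$ strictly precedes $r_{il}$. Hence, for all $i$ and $l$,
\[
X_{il}\ge N_i(\pi(r_{il}))\ge A_{il}-D_i.
\]
Since $\iota$ satisfies the constraints for $\sigma$, it follows that
\[
\Pi_\omega(\theta)\le\OPT_k+n\varepsilon+2\sum_iD_i+2\sum_i|a_i-Y_i|.
\]

The estimate $a_i$ has mean $Y_i$ and variance at most $K^2h_i/\delta$. To bound $D_i$, compare both $N_i$ and $\widehat N_i$ with
\[
\widetilde N_i(s)=\delta^{-1}\sum_{j\in S}W_{ij}\one\{\pi(j)\le\min(s,k)\}.
\]
The difference $\widetilde N_i(s)-N_i(s)$ is a martingale in $s$ with variance at most $h_i/\delta$. By Doob's inequality, its maximum modulus has mean at most $2\sqrt{h_i/\delta}$. Given $S$, the Dvoretzky--Kiefer--Wolfowitz inequality bounds the mean of $\max_s|\widehat N_i(s)-\widetilde N_i(s)|$ by $2w_i/\sqrt m$, and $\E w_i\le L$. As $\sum_i\sqrt{h_i/\delta}\le n\varepsilon$, Step 1 follows.

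The quantity bounded in Step 1 is nonnegative, and $\Prob(|S|\le4\delta n)\ge3/4$. So the bound remains true if we redraw the sample until $|S|\le4\delta n$, which we now do. Then $\sum_iw_i\le4Ln$.

\medskip\noindent\textbf{Step 2:} \emph{For each such sample, with expectations taken over $\theta$,}
\[
\min_\omega\E\,\Pi_\omega\le\E\min_\omega\Pi_\omega+O\bigl(n\varepsilon\sqrt{\log(1/\varepsilon)}\bigr).
\]

Put weights on unordered pairs of distinct elements of $S$ as follows. For all $i,j$ and all $1\le q,l\le m$, add $W_{ij}$ to the pair $\{r_{jq},r_{il}\}$. For all $i$ and all $1\le q,l\le m$, add $2w_i/m$ to the pair $\{r_{iq},r_{il}\}$. Ignore pairs that repeat an element or contain the dummy. The total weight is at most $Lm^2n+8Lmn\le9Lm^2n$.

Change $\tau$ to $\tau'$, holding fixed $S'$, $x$, $\theta$ and the decisions $(l_i,\iota_i)$. Then $\sum_ig_i+\Phi_\omega$ changes by at most
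\[
\sum_i\Bigl(2\max_l|\Delta A_{il}|+\max_l|\Delta X_{il}|\Bigr).
\]
This is at most the total weight of the pairs on which $\tau$ and $\tau'$ disagree. The same bound therefore holds for the change in $\Pi_\omega(\theta)$, uniformly in $\theta$.

View an order of $S$ as a binary function on pairs. Any $|S|$ pairs contain a cycle, which no order orients cyclically, so this class has VC dimension at most $|S|$. We use the theorem of \citet{Haussler}: under any probability measure, a class of binary functions of VC dimension at most $d$ has a subclass of size at most $e(d+1)(2e/\gamma)^d$ such that every member disagrees with some member of the subclass with probability at most $\gamma$. Apply it to the normalized weights, with $\gamma=\varepsilon/(9Lm^2)$. Combining the resulting orders with all choices of $S'$ and $x$ gives a set $\Omega_0$ of scenarios such that
\[
\log|\Omega_0|=O(\delta n\log(1/\varepsilon)),\qquad
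\min_{\omega\in\Omega_0}\Pi_\omega(\theta)\le\min_\omega\Pi_\omega(\theta)+n\varepsilon\quad\text{for all }\theta.
\]

Each $\Pi_\omega$ is $1$-Lipschitz in each of the independent variables $\theta_i\in[-K,K]$. By the bounded differences inequality it is subgaussian with variance proxy $nK^2$. Hence
\[
\E\max_{\omega\in\Omega_0}(\E\,\Pi_\omega-\Pi_\omega)\le K\sqrt{2n\log|\Omega_0|}=O\bigl(n\sqrt{\delta\log(1/\varepsilon)}\bigr).
\]
Since $\delta\le\varepsilon^2$, Step 2 follows.

\medskip\noindent\textbf{Step 3:} \emph{For each $\omega$ there is an index policy with expected cost at most $\E\,\Pi_\omega+O(n\sqrt h)$.}

A \emph{rule} specifies, for each $i$, a joint law of $(\theta_i,l_i,\iota_i)$ in which $\theta_i$ has its given distribution. The means of $g_i$, $X$, $Y$ and $Z$ depend only on these $n$ laws, and depend on them linearly. Let
\[
u_\omega=\min_{\text{rules}}\Bigl\{\sum_i\E g_i+\Phi_\omega(\E X,\E Y,\E Z)\Bigr\}.
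\]
This is a linear program of size polynomial in $n$. The decisions that attain $\Pi_\omega(\theta)$ are functions of the whole vector $\theta$, and their marginal laws form a rule. By Jensen's inequality, $u_\omega\le\E\,\Pi_\omega$.

Now take an optimal rule, and let each firm draw its decision from its conditional law given $\theta_i$, independently of the other firms. Its date is then an index. Since $W_{ii}=0$, the variables $X_{il}$ are independent of $l_i$, and each has variance at most $h_i$. Thus $X_{il_i}$ differs from $(\E X)_{il_i}$ by at most $\sqrt{h_i}$ in mean. Also $\E\|Y-\E Y\|_1\le Kn\sqrt h$ and $\E|Z-\E Z|\le\sqrt n\le n\sqrt h$. Taking expectations in \eqref{eq:implement} bounds the expected cost by $u_\omega+O(n\sqrt h)$.

\medskip
The algorithm draws the sample, computes $u_\omega$ for every scenario, and uses the rule for the smallest value. Steps 3, 2 and 1, in that order, bound its expected regret by $O(n\varepsilon\sqrt{\log(1/\varepsilon)})$. Some fixed sample does at least as well. There are $|S|!\,(2|\mathcal G|)^{|S|}$ scenarios and $|S|\le4nh/\varepsilon^2$, which gives the running time.
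\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Regard the right side of \eqref{eq:path} as a map of $p\in[0,1]^n$. Changing $p$ by $\Delta p$ changes the image by at most $B|\Delta p|$ in each coordinate. By reversibility, $B$ is self-adjoint for the inner product $\langle u,v\rangle=\sum_id_iu_iv_i/f_i$, so its norm there is $b$. The map is therefore a contraction. It is nondecreasing in $p$ and $\tau$, and Lipschitz in $(\tau,\lambda,\zeta)$. This gives the claims about $p$.

The function $\tau\mapsto a_i+\min\{\tau,0\}+A_i(\tau)$ is continuous and nondecreasing, and tends to $-\infty$ as $\tau\to-\infty$. So $t_i>\tau$ exactly when both $T_i$ exceeds $\tau$ and $\theta_i$ exceeds the value of this function. By \eqref{eq:path} that event has probability $1-p_i(\tau)$. The indices are independent because $t_i$ depends only on $(\theta_i,U_i)$.

If the function reaches $\theta_i$ by time $T_i$, then it equals $\theta_i$ at $t_i$, and $y_i=0$. Otherwise $t_i=T_i\ge0$ and $y_i=\theta_i-a_i-A_i(t_i)>0$. In both cases \eqref{eq:slack} holds.
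\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
\textbf{Parts (i) and (ii).} The map $(\lambda,\zeta)\mapsto((\one-M^\top\nu)^+,z)$ is continuous and sends the box $\mathcal B=[0,1]^n\times[0,K]^n$ into itself. By Brouwer's theorem it has a fixed point. We check that the positive part is inactive there.

Let $g=G^\top\nu=\nu+M^\top\nu$ and $g^*=\max_jg_j$. Since $M^\top\nu=C^\top g$, each entry of $M^\top\nu$ is at most $cg^*$. From $\nu_j\le\lambda_j+\rho$ we get
\[
g_j\le\max\{1,(M^\top\nu)_j\}+\rho\le\max\{1,cg^*\}+\rho.
\]
If $cg^*\ge1$, this gives $g^*\le\rho/(1-c)<1$, which is impossible. So $M^\top\nu<\one$, and the fixed point is consistent.

Consistent parameters have $z=\zeta$ and $r=0$, so $\Gamma=0$. Since $\LP\le\OPT_n\le\cost_n(\sigma)$, Lemma~\ref{lem:gap} gives the regret bound and part (ii). The statement about floors is the upper bound in the proof of that lemma.

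\medskip\noindent\textbf{Part (iii).} For $x=(\lambda,\zeta)\in\mathcal B$ put $H(x)=(\zeta-z,\,-r)$. Then
\[
\Gamma(x)=\max_{x'\in\mathcal B}H(x)\cdot(x-x').
\]
We first show that $H$ is monotone. Run the rule at two points $x$ and $x'$ with the same $\theta$ and $U$, and write $\Delta$ for differences between the two runs. By \eqref{eq:pair}, each run's order maximizes $\mu\cdot R$ for that run's $\mu$. Hence $\Delta\mu\cdot\Delta R\ge0$. Taking expectations and using \eqref{eq:mean} and \eqref{eq:slack},
\[
0\le\E\bigl[\Delta\mu\cdot(-\Delta a-\Delta y+\Delta t^-)\bigr].
\]
Now $\Delta\mu_i\,\Delta t_i^-\le0$, because $t^+$ increases and $t^-$ decreases with $t$. Also $\mu_i=\lambda_i+\rho U_i-s_i$, where $s_i\ge0$ and $s_iy_i=0$. So $\Delta s_i\,\Delta y_i\le0$, which gives $\Delta\mu_i\,\Delta y_i\ge\Delta\lambda_i\,\Delta y_i$. We conclude that
\[
0\le-\Delta\nu\cdot\Delta a-\Delta\lambda\cdot\Delta z=\Delta H\cdot\Delta x.
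\]

Normalize $\min_i d_i=1$, and note that $f_i\ge1/(2L)$. Below, ``polynomial'' refers to the quantities listed in the theorem. The contraction in Lemma~\ref{lem:path} shows that $p$ has a polynomial Lipschitz constant in $(\tau,\lambda,\zeta)$, and that it can be computed by iteration. We have
\[
\nu_i=d_i\int_0^2(1-p_i(\tau))\,d\tau,\qquad
z_i=\int_0^1\E\Bigl(\theta_i-a_i-A_i\Bigl(\frac{\lambda_i+\rho u}{d_i}\Bigr)\Bigr)^+du.
\]
So $H$ has a polynomial Lipschitz constant and can be evaluated to any inverse-polynomial accuracy in polynomial time.

The operator $H_0(x)=H(x)+x/n$ is strongly monotone with modulus $1/n$ and has a polynomial Lipschitz constant $\Lambda\ge1$. Therefore the map
\[
x\mapsto\mathrm{Proj}_{\mathcal B}\bigl(x-H_0(x)/(n\Lambda^2)\bigr)
\]
is a contraction with ratio $(1-(n\Lambda)^{-2})^{1/2}$. Its fixed point satisfies $H_0(x)\cdot(x-x')\le0$ for all $x'\in\mathcal B$, so $\Gamma(x)\le1+K^2$ there. The function $\Gamma$ also has a polynomial Lipschitz constant. Polynomially many approximate iterations thus reach a point with $\Gamma=O(1)$, and Lemma~\ref{lem:gap} applies.

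Finally, the $t_i$ and the $\theta_i$ have polynomially bounded densities. Evaluating $p$ accurately on a grid of inverse-polynomial mesh therefore sorts the $t_i$ correctly with probability at least $1-1/n$. Every order costs at most $nK$, so errors in sorting add $O(1)$ to the regret.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sbm}]
Write $\epsilon=\|C-C'\|_2$. Since $M-M'=G(C-C')G'$, we have $\|M-M'\|_2=O(\epsilon)$. Hence $\theta-\theta'$ has $\ell_1$ norm $O(n\epsilon)$, and so does $(G-G')\iota$ for every $\iota\in[0,K]^n$.

List the firms in the order $\sigma$. Then $R(\sigma)-R'(\sigma)$ is the vector of row sums of the strictly lower triangular part of $\beta(M-M')$. Halving the list recursively writes this part as a sum of $\lceil\log_2n\rceil$ matrices. Each consists of submatrices of $\beta(M-M')$ on disjoint rows and columns, and so has norm $O(\epsilon)$. Thus $\|R(\sigma)-R'(\sigma)\|_1=O(n\epsilon\log n)$. Now apply Lemma~\ref{lem:order}(ii) and (iii).
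\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
There is a constant $\gamma'>0$ such that it is NP-hard to approximate the vertex cover number of a cubic graph with $n'$ vertices within $\gamma'n'$ \citep{AK}. Following \citet{Karp}, replace each vertex $v$ by an arc $v^{\rm in}\to v^{\rm out}$, and each edge $uv$ by the arcs $u^{\rm out}\to v^{\rm in}$ and $v^{\rm out}\to u^{\rm in}$. The resulting digraph has $n_0=2n'$ vertices, each of total degree $4$, and $2n_0$ arcs. It has no $2$-cycles, and its minimum feedback arc set has the size of a minimum vertex cover.

Let $\MAS$ be the largest number of forward arcs in any order of this digraph. For $\gamma_0=\gamma'/2$, it is NP-hard to approximate $\MAS$ within $\gamma_0n_0$. We reduce from this problem, first in the debt model. Blocks have $N=n_0^q$ firms, where $q$ is an integer with $q/(q+1)\ge\alpha$. All entries of $W$ will be $O(1/N)$, so $h=O(1/N)=O(n^{-\alpha})$.

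\medskip\noindent\textbf{Part (i).}
Replace each vertex by a block, and let $\delta=\eta/16$. For each arc $u\to v$, each firm $j$ in block $u$ and each firm $i$ in block $v$, set $W_{ij}=\delta(1+\eta)/N$ and $W_{ji}=\delta/N$. Let the shortfalls be uniform on $[1,2]$. Row sums are at most $\eta/2$, so $b\le\eta/2$ and every firm needs an injection in every order. Therefore
\[
\cost_n(\sigma)=\sum_i\theta_i-2n_0N\delta-\frac{\delta\eta}{N}F(\sigma),
\]
where $F(\sigma)$ counts the pairs $(j,i)$ as above in which $j$ precedes $i$. Choosing one firm at random from each block shows that $F(\sigma)\le N^2\MAS$, and equality is attained by listing whole blocks. So
\[
\E\,\OPT_n=n(3/2-2\delta)-\delta\eta N\cdot\MAS,
\]
and any $\gamma\le\delta\eta\gamma_0$ will do.

\medskip\noindent\textbf{Part (ii).}
We first encode $\MAS$ in a symmetric ordering problem, using one-way connectors in the manner of \citet{Chen}. Keep the $n_0$ original vertices, and add a connector $v$ for each arc $x\to y$. Give the undirected edges $vx$ and $vy$ the weights $\omega_{vx}=2$ and $\omega_{vy}=1$. Every vertex has weighted degree at most $8$. Fix a large integer $m\ge8$ and put $\eta_0=\eta/2$. Set
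\[
(m_v,\eta_v)=\begin{cases}(m,\ \eta_0)&\text{if $v$ is an original vertex,}\\(2,\ \eta_0/(6m))&\text{if $v$ is a connector.}\end{cases}
\]
For an order of these $3n_0$ vertices, let $A_v=\sum_{u\text{ precedes }v}\omega_{uv}$ and
\[
Q=\sum_v\frac{\bigl((m_v-A_v)^+\bigr)^2}{2\eta_v}.
\]
Expanding the squares for the original vertices $x$ gives
\[
\frac{\eta_0}{m}Q=\frac{n_0m}2+\sum_x\frac{A_x^2}{2m}+\Bigl[3\sum_{\text{connectors }v}\bigl((2-A_v)^+\bigr)^2-\sum_xA_x\Bigr].
\]
Consider the contribution to the bracket of the connector $v$ of an arc $x\to y$. If $v$ precedes $x$, then $A_v\le1$ and the contribution is at least $3-3=0$. If $v$ follows $x$, the contribution is $-\one\{v\text{ precedes }y\}$. In both cases it is at least $-\one\{x\text{ precedes }y\}$. Equality holds for all arcs when each connector is placed just after its tail. So the minimum of the bracket is $-\MAS$. As $A_x\le8$,
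\begin{equation}\label{eq:Q}
\Bigl|\frac{\eta_0}m\min Q-\frac{n_0m}2+\MAS\Bigr|\le\frac{32n_0}m.
\end{equation}

Now replace each of the $3n_0$ vertices by a block. For distinct firms in block $v$ set $W_{ij}=(1+\eta_v)/N$, and between blocks $u$ and $v$ set $W_{ij}=\delta\omega_{uv}/N$. Let the shortfalls in block $v$ be uniform on $[\delta m_v,\delta m_v+1]$. Take $\delta\le\eta/32$ so small that $\bar p:=\delta\max_v m_v/\eta_v\le1$. The matrix $W$ is symmetric with row sums at most $1+3\eta/4$, so $b\le1+3\eta/4$. We claim that
\begin{equation}\label{eq:embed}
\E\,\OPT_n=N\delta^2\min Q+O\bigl(n_0(N\delta^3+\sqrt N)\bigr),
\end{equation}
where the constant depends only on $m$ and $\eta$.

Firms in a block are interchangeable, and uniform order statistics have standard deviation $O(N^{-1/2})$. So, at an expected error of $O(\sqrt N)$ per block, we may take the shortfalls in block $v$ to be $\delta m_v+s/N$ for $s=0,\dots,N-1$.

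For the upper bound, list the blocks in an order that minimizes $Q$, with shortfalls increasing within each block. Block $v$ then costs
\[
\sum_s\Bigl(\delta(m_v-A_v)-\frac{\eta_vs}N\Bigr)^+\le N\delta^2\,\frac{((m_v-A_v)^+)^2}{2\eta_v}+\delta m_v.
\]

For the lower bound, take any order of the firms. Say that a block \emph{ignites} when $\lceil\bar pN\rceil$ of its firms have appeared, and define the $A_v$ from the order of ignition. Up to its ignition, each firm of block $v$ receives at most $\delta(A_v+8\bar p)$ from other blocks. The $(s+1)$st firm of the block to appear receives $(1+\eta_v)s/N$ from its own block. For any $s_1\le\lceil\bar pN\rceil$, the first $s_1$ firms of the block to appear have total shortfall at least $\sum_{s<s_1}(\delta m_v+s/N)$. So the block costs at least
\[
\sum_{s<s_1}\Bigl(\delta(m_v-A_v-8\bar p)-\frac{\eta_vs}N\Bigr).
\]
A term is positive only if $s<\bar pN$, so we may choose $s_1$ to include exactly the positive terms. The terms decrease in $s$, so their sum is at least the corresponding integral,
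\[
N\delta^2\,\frac{((m_v-A_v-8\bar p)^+)^2}{2\eta_v}.
\]
Since $\bar p=O(\delta)$, summing over blocks proves \eqref{eq:embed}.

Choose $m\ge128/\gamma_0$, then $\delta$ small, and then $\gamma$ small. By \eqref{eq:Q} and \eqref{eq:embed}, for all large $n_0$ an estimate of $\E\,\OPT_n$ within $\gamma n=3\gamma n_0N$ determines $\MAS$ within $\gamma_0n_0$.

\medskip\noindent\textbf{The equity model.}
Let $W^\circ$ be the matrix from either part. Its row and column sums are at most $2$. Put $C=W^\circ/\beta$ for a large constant $\beta$, and choose the endowments so that the $\xi_i$ are the shortfalls of the debt instance. The row and column sums of $M$ and of the nonnegative matrix $W-W^\circ$ are $O(1/\beta)$, and their entries are $O(1/N)$. So $h=O(1/N)$, and $b\le\eta$ in part (i) and $b\le1+\eta$ in part (ii) once $\beta$ is large. The matrix $C$ inherits the symmetry properties of $W^\circ$.

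The vectors $\theta-\xi$, $(W-W^\circ)\one$ and $M\iota$, for $\iota\in[0,K]^n$, all have $\ell_1$ norm $O(n/\beta)$. By Lemma~\ref{lem:order}, the optimal costs in the two models differ by $O(n/\beta)$. Taking $\beta$ large and halving $\gamma$ completes the proof.
\end{proof}

\end{document}
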